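\documentclass[10pt]{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\ld}{\backslash}
\newcommand{\tup}[1]{\mathbf{#1}}

\begin{document}

\title[Supernilpotent Mal'cev Algebras]{A Short Proof of the Characterization of Supernilpotent Mal'cev Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wires' characterization of $n$-supernilpotent Mal'cev algebras by polynomial representations and by $n$-type loops. The proof starts from the definition of the higher commutator and assumes none of its theory. For $n\geq 4$ we obtain the theorem as it was stated. For $n=2,3$ we show that one of the stated implications is false, and we prove it with the exact missing hypothesis.
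\end{abstract}

\maketitle

\section{Introduction}

A basic theorem of commutator theory says that an abelian algebra with a Mal'cev term is polynomially equivalent to a module \cite{herrmann,commod}. The higher commutators of Bulatov \cite{bulatov} lead to a hierarchy of weaker conditions, the degrees of supernilpotence, whose theory in Mal'cev varieties was developed by Aichinger and Mudrinski \cite{supernil}. Mudrinski \cite{mudrinski} described the first level above the abelian algebras in terms of expanded groups.

Wires \cite[Thm.~3.10]{wires} gave two descriptions for every level. One writes each polynomial as a product of absorbing polynomials of bounded arity. The other presents the algebra as a special kind of expanded loop, called an $n$-type loop. His proof draws on the structure of nilpotent algebras \cite[Ch.~7]{commod} and on several theorems of \cite{supernil}: the symmetry of higher commutators, the inequality for nested commutators, and generation by absorbing polynomials. The hardest step is to show that an $n$-type loop is supernilpotent, which he approaches by expanding composite polynomials and returning them to a normal form. Kompatscher \cite{kompatscher} later refined the product representation. Stanovsk\'y and Vojt\v{e}chovsk\'y \cite{sv} established supernilpotence from identities, for groups and for one further level of pure loops, also by rewriting to a normal form. We know of no other treatment of $n$-type loops for general $n$.

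The purpose of this note is to prove the characterization without normal forms in the hard step and without the cited theory. The main idea is the following. In the loop of $n$-ary polynomials, let $R_S$ be the subloop generated by the absorbing polynomials which involve every variable indexed by $S$, but not all $n$ variables. One closure lemma shows both that $R_\emptyset$ is the whole loop and that each $R_S$ is normal. An $n$-ary absorbing polynomial then drops from $R_\emptyset$ to $R_{\{1\}}$, to $R_{\{1,2\}}$, and so on to $R_{\{1,\ldots,n\}}$, which is trivial. The remaining ingredients are a fixed-point argument which produces the loop operations and a description of the $0$-class of a commutator. We prove both.

The statement in \cite{wires} needs a correction when $n\leq 3$. The commutative Moufang loop of order $81$ is both $2$-type and $3$-type, but it is not $3$-supernilpotent (Example \ref{ex:cml}). The step of \cite{wires} which fails here is the assertion that the representable polynomials are closed under the loop operations. We therefore ask that the loop be a group if $n=3$ and an abelian group if $n=2$. This requirement is necessary as well as sufficient, and nothing is added for $n\geq 4$. All our references to \cite{wires} are to the version dated September 25, 2017.

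Several ideas are borrowed. Lemma \ref{lem:loop} for nilpotent algebras is in \cite[Ch.~7]{commod}, where the divisions are also obtained by iteration. Lemma \ref{lem:class} and Corollary \ref{cor:super} are loop versions of \cite[Lem.~6.9, Prop.~6.16, (HC8)]{supernil}, and the proof adapts the difference operator of that paper; see also \cite[Lem.~2.8]{bentzmayr}, and \cite{ss} for absorption in blocks. Descending induction on deviations appears in \cite[Lem.~3.5]{wires}, and deviations of the associator in \cite{mostovoy}. The arguments for $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$ in Theorem \ref{thm:main} are condensed from \cite{wires}, and that for $(2)\Rightarrow(1)$ follows \cite{wires} and \cite[Prop.~2.1]{sv}. Deleting one variable at a time is familiar from Higman's lemma on group words \cite[Ch.~3]{neumann}.

Section \ref{sec:prelim} fixes notation and constructs the loop operations. Section \ref{sec:main} proves the characterization and ends with the cases $n=2,3$.

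\section{Odds and Ends}\label{sec:prelim}

Throughout, $n\geq 2$. We write $[n]=\{1,\ldots,n\}$, and $[n]^{(k)}$ for the set of its $k$-element subsets. Boldface letters denote tuples, and $\tup{x}_S=(x_i)_{i\in S}$. Polynomials are identified with the functions they induce, and $\hat 0$ is the constant function with value $0$.

An \textit{expanded loop} $\langle A,\cdot,\ld,/,0,F\rangle$ is a loop with identity element $0$ and a set $F$ of further operations. It has the Mal'cev term $x\cdot(y\ld z)$. Each of its congruences is determined by its $0$-class, since $a\equiv b$ if and only if $a\ld b\equiv 0$.

We use two textbook facts. First, in an algebra with a Mal'cev term, every reflexive compatible binary relation is a congruence. Second, a subloop of a loop is \textit{normal}, that is, the kernel of a loop homomorphism, if and only if it is invariant under the inner mapping group \cite[Ch.~IV]{bruck}. Explicitly, this means that for all values of the parameters $y,z$ it is mapped into itself by the six functions of $x$ given by
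\begin{equation}\label{eq:inner}
\begin{array}{lll}
y\ld(xy), \quad & (yz)\ld(y(zx)), \quad & ((xy)z)/(yz),\\[2pt]
(yx)/y, & z\ld(y\ld((yz)x)), \quad & ((x(yz))/z)/y.
\end{array}
\end{equation}

\subsection{Higher Commutators}

\begin{definition}\cite{bulatov}
Let $k\geq 2$ and $\alpha_1,\ldots,\alpha_k,\delta\in\Con\mathbf A$. The relation $\mathrm C(\alpha_1,\ldots,\alpha_k;\delta)$ means the following. For every polynomial $f(\tup x_1,\ldots,\tup x_k)$ and all tuples $\tup a_i\equiv_{\alpha_i}\tup b_i$, the relation
\[
f(\tup z_1,\ldots,\tup z_{k-1},\tup a_k)\equiv_\delta f(\tup z_1,\ldots,\tup z_{k-1},\tup b_k)
\]
holds for $(\tup z_1,\ldots,\tup z_{k-1})=(\tup b_1,\ldots,\tup b_{k-1})$ provided it holds for the other $2^{k-1}-1$ choices of $\tup z_i\in\{\tup a_i,\tup b_i\}$. The least such $\delta$ is the commutator $[\alpha_1,\ldots,\alpha_k]$.
\end{definition}

Polynomially equivalent algebras have the same commutators. Let $\gamma_k=[1,\ldots,1]$ with $k$ entries, where $1$ is the total congruence. As in \cite{wires}, $\mathbf A$ is \textit{$n$-supernilpotent} if $\gamma_n=0_A$; many authors call this $(n-1)$-supernilpotent. Put $(1]^0=1$ and $(1]^{k+1}=[1,(1]^k]$. Then $\mathbf A$ is \textit{nilpotent} if $(1]^k=0_A$ for some $k\geq 1$.

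\subsection{Loops from Mal'cev Terms}

\begin{lemma}\label{lem:loop}
Let $\mathbf A$ be a nilpotent or supernilpotent algebra with a Mal'cev term $m$, and let $0\in A$. Then $x\cdot y:=m(x,0,y)$ is a loop multiplication with identity $0$, and both of its divisions are polynomials of $\mathbf A$.
\end{lemma}

\begin{proof}
Fix $b,c,d\in A$ and put $\varphi_y(u)=m(u,m(u,b,y),d)$. Note that $\varphi_b$ is constant. We claim that $\varphi_c^k$ is constant if $\gamma_{k+1}=0_A$ or $(1]^k=0_A$. In the first case, apply the centralizer relation to $\varphi_{y_1}\circ\cdots\circ\varphi_{y_k}(u)$ with $y_i\in\{b,c\}$; this does not depend on $u$ once some $y_i=b$. In the second case, $u\equiv_\theta v$ and $\varphi_b(u)=\varphi_b(v)$ give $\varphi_c(u)\equiv_{[1,\theta]}\varphi_c(v)$, and we iterate.

Thus $e=\varphi_c^k(d)$ is the unique fixed point of $\varphi_c$. Any solution of $m(u,b,c)=d$ is a fixed point, so all the maps $u\mapsto m(u,b,c)$ are injective. Using the Mal'cev term $m(z,y,x)$ instead, so are all the maps $u\mapsto m(c,b,u)$. Now for $v=m(e,b,c)$ we have
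\[
m(e,v,d)=\varphi_c(e)=e=m(e,v,v),
\]
whence $v=d$. So $e$, which is a polynomial in $b,c,d$, is the unique solution of $m(u,b,c)=d$. Taking $b=0$ gives the right division, and the left division is symmetric.
\end{proof}

\section{Supernilpotent Mal'cev Algebras}\label{sec:main}

\begin{definition}
Fix $0\in A$. A polynomial $g(\tup x_1,\ldots,\tup x_k)$, whose variables are divided into $k$ blocks, is \textit{block-absorbing} if it takes the value $0$ whenever some block $\tup x_i$ is the zero tuple. If every block is a single variable, $g$ is \textit{absorbing}. The set of $k$-ary absorbing polynomials is $\Ab_0^k\mathbf A$.
\end{definition}

Substituting constants for some of the variables of an absorbing polynomial leaves it absorbing in the others. Hence $\Ab_0^n\mathbf A=\{\hat0\}$ implies $\Ab_0^k\mathbf A=\{\hat 0\}$ for all $k\geq n$. We write $\varepsilon_i g$ for the result of setting the $i$-th block (or variable) of $g$ to zero.

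\begin{lemma}\label{lem:class}
In an expanded loop, the $0$-class of $[\alpha_1,\ldots,\alpha_k]$ is the set $N$ of all values $g(\tup b_1,\ldots,\tup b_k)$ where $g$ is block-absorbing and $\tup b_i\equiv_{\alpha_i}\tup 0$ for each $i$.
\end{lemma}

\begin{proof}
The centralizer relation with all $\tup a_i=\tup 0$ shows that $N$ lies in the $0$-class.

If $p$ is a polynomial with $p(0,\ldots,0)=0$, then $p(N,\ldots,N)\subseteq N$. Indeed, substitute block-absorbing polynomials in disjoint sets of variables into $p$, and merge their $i$-th blocks for each $i$. Applied to $p(\tup y)=f(\tup a)\ld f(a_1y_1,\ldots,a_ry_r)$ for each operation $f$, this shows that the reflexive relation $\theta=\{(a,au):a\in A,\ u\in N\}$ is compatible. So $\theta$ is a congruence with $0$-class $N$, and it remains to verify $\mathrm C(\alpha_1,\ldots,\alpha_k;\theta)$.

Let $f,\tup a_i,\tup b_i$ satisfy the premise of this relation. After a substitution $x\mapsto ax$ in each variable, we may assume that all $\tup a_i=\tup 0$. Then $g=(\varepsilon_kf)\ld f$ is $0$ modulo $\theta$ at every vertex of the cube $\prod_i\{\tup 0,\tup b_i\}$, except possibly at $\tup b=(\tup b_1,\ldots,\tup b_k)$. Hence replacing $g$ by $(\varepsilon_ig)\ld g$ changes no value on the cube modulo $\theta$. This replacement makes $g$ absorb in block $i$ and preserves absorption in any other block. Doing it for $i=1,\ldots,k-1$ produces a block-absorbing polynomial, whose value at $\tup b$ lies in $N$. So the original $g$ has $g(\tup b)\equiv_\theta 0$, which is the required conclusion.
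\end{proof}

\begin{corollary}\label{cor:super}
Let $\mathbf L$ be an expanded loop.
\begin{enumerate}
\item $\gamma_n=0_L$ if and only if $\Ab_0^n\mathbf L=\{\hat0\}$.
\item $[\underbrace{1,\ldots,1}_{j},\gamma_k]\leq\gamma_{j+k}$ for $j\geq1$ and $k\geq 2$. Consequently, $(1]^{n-1}\leq\gamma_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Necessity is immediate from Lemma \ref{lem:class}. If $\gamma_n\neq0_L$, some block-absorbing $g$ with $n$ blocks has a value $g(\tup b)\neq0$. Choose $\tup b$ with as few nonzero entries as possible. Select a nonzero entry in each block, and fix all other variables at their values in $\tup b$. The resulting $n$-ary polynomial is nonzero, and it is absorbing by minimality.

(2) Take a block-absorbing polynomial with $j+1$ blocks. For the variables of its last block, substitute block-absorbing polynomials with $k$ blocks in disjoint sets of new variables, and merge corresponding blocks. The result is block-absorbing with $j+k$ blocks, so Lemma \ref{lem:class} gives the inequality. That lemma also shows that commutators are monotone, and the last claim follows by induction.
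\end{proof}

\begin{definition}\cite[Def.~3.3]{wires}
An expanded loop $\mathbf L=\langle A,\cdot,\ld,/,0,F\rangle$ is \textit{$n$-type} if
\begin{enumerate}
\item[(T1)] $F=\Ab_0^1\mathbf L\cup\cdots\cup\Ab_0^{n-1}\mathbf L$;
\item[(T2)] the members of $\Ab_0^{n-1}\mathbf L$ distribute over $\cdot$ in every variable;
\item[(T3)] $[\underbrace{1,\ldots,1}_{n-k},\gamma_k]=0_A$ whenever $2\leq k<n$.
\end{enumerate}
\end{definition}

In any expanded loop, the \textit{deviation} $f'$ of $f\in\Ab_0^k\mathbf L$ in its first variable is defined by
\begin{equation}\label{eq:dev}
f(yz,\tup x)=\big(f(y,\tup x)\cdot f(z,\tup x)\big)\cdot f'(y,z,\tup x),
\end{equation}
and likewise in the other variables. Setting any one variable to $0$ shows that $f'\in\Ab_0^{k+1}\mathbf L$. Condition (T2) says that all deviations vanish when $k=n-1$.

Regard $P=\Pol_n\mathbf L$ as a loop under the pointwise operations. For $T\subseteq[n]$, a \textit{$T$-monomial} is a member of $P$ of the form $t(\tup x_T)$ with $t$ absorbing; the $\emptyset$-monomials are the constants. For $S\subseteq[n]$, let
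\[
R_S=\text{the subloop of $P$ generated by all $T$-monomials with } S\subseteq T\neq[n].
\]
Thus $R_S\subseteq R_\emptyset$ and $R_{[n]}=\{\hat0\}$.

\begin{lemma}\label{lem:closure}
Let $\mathbf L$ be $n$-type and $f\in\Ab_0^k\mathbf L$ with $1\leq k<n$. If $u_1,\ldots,u_k\in R_\emptyset$ and some $u_i\in R_S$, then $f(u_1,\ldots,u_k)\in R_S$.
\end{lemma}

\begin{proof}
Put $U_i=R_S$, and $U_j=R_\emptyset$ for $j\neq i$. Suppose first that each $u_j$ is one of the generators of $U_j$, say a $T_j$-monomial. Then $f(u_1,\ldots,u_k)$ is a $T$-monomial for $T=\bigcup_jT_j\supseteq S$, so we are done unless $T=[n]$. In that case, since $k<n$, one of the sets, say $T_1$, has size $l$ with $2\leq l<n$. By Lemma \ref{lem:class}, the values of $u_1$ lie in $0/\gamma_l$. For fixed values of the variables in $T_1$, the polynomial $f(y,u_2,\ldots,u_k)$ is absorbing in the other $n-l$ variables and $y$. By Lemma \ref{lem:class} and (T3), it vanishes for $y\in0/\gamma_l$. Hence $f(u_1,\ldots,u_k)=\hat0$.

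For the general case, use descending induction on $k$. Choose a position $j$, fix arguments $u_r\in U_r$ for $r\neq j$, and let $h(u)$ be the value of $f$ with $u$ in position $j$. For $u,v\in U_j$, equation \eqref{eq:dev} gives
\[
h(uv)=(h(u)h(v))\cdot w,
\]
where $w$ is a deviation of $f$ evaluated at members of $R_\emptyset$, at least one of them in $R_S$. So $w\in R_S$, by (T2) if $k=n-1$ and by induction otherwise. Consequently, if two of $h(u),h(v),h(uv)$ lie in $R_S$, so does the third. Since $h(\hat 0)=\hat 0$, the set $\{u\in U_j:h(u)\in R_S\}$ is a subloop. We may therefore pass from generators to arbitrary elements, one position at a time.
\end{proof}

\begin{definition}\cite[Def.~3.6]{wires}
An algebra $\mathbf A$ has a \textit{representation of degree $d$} if there are $0\in A$ and a binary polynomial $\cdot$ with two-sided identity $0$ such that every $f\in\Pol_k\mathbf A$, for every $k$, has the form
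\[
f=c\cdot r_1\cdots r_{\min\{k,d\}},\qquad r_j=\prod_{S\in[k]^{(j)}}t_S(\tup x_S),
\]
with $c\in A$ and $t_S\in\Ab_0^{|S|}\mathbf A$. All products are associated to the left.
\end{definition}

\begin{theorem}\label{thm:main}
For an algebra $\mathbf A$ with a Mal'cev term and $n\geq2$, the following are equivalent:
\begin{enumerate}
\item $\mathbf A$ is $n$-supernilpotent;
\item $\mathbf A$ is nilpotent and has a representation of degree $n-1$;
\item $\mathbf A$ is polynomially equivalent to an $n$-type loop, whose multiplication is required to be associative if $n\leq3$ and commutative if $n=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: Fix $0\in A$ and take the loop operations of Lemma \ref{lem:loop}. By Corollary \ref{cor:super}, $\mathbf A$ is nilpotent and $\Ab_0^j\mathbf A=\{\hat0\}$ for $j\geq n$. Given $f\in\Pol_k\mathbf A$, let $f_0$ be the constant $f(\tup 0)$. Suppose that $j\leq k$ and that $f_{j-1}$ agrees with $f$ on the tuples with fewer than $j$ nonzero entries. For $S\in[k]^{(j)}$, obtain $t_S$ from $f_{j-1}\ld f$ by setting the variables outside $S$ to $0$; then $t_S$ is absorbing. On a tuple which is zero outside $S$, all factors of $r_j=\prod_{T\in[k]^{(j)}}t_T(\tup x_T)$ other than $t_S$ vanish. So $f_j=f_{j-1}\cdot r_j$ agrees with $f$ on the tuples with at most $j$ nonzero entries. Finally $f=f_k$, and $r_j=\hat0$ for $j\geq n$.

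$(2)\Rightarrow(1)$: Let $f\in\Ab_0^n\mathbf A$, where $0$ is the element used in the representation. Represent $f$, and write $t_\emptyset=c$. If $f\neq\hat0$, there is a minimal $S$ with $t_S\neq\hat0$. Setting the variables outside $S$ to $0$ reduces the product to $t_S$. It also reduces $f$ to $\hat 0$, since $|S|<n$, a contradiction. Thus $\Ab_0^n\mathbf A=\{\hat0\}$. Since $\mathbf A$ is nilpotent, Lemma \ref{lem:loop} and Corollary \ref{cor:super}(1) give $\gamma_n=0_A$.

$(1)\Rightarrow(3)$: Expand the loop of Lemma \ref{lem:loop} by $F=\bigcup_{k=1}^{n-1}\Ab_0^k\mathbf A$. The representation constructed above shows that the result is polynomially equivalent to $\mathbf A$, and so (T1) holds. Condition (T2) holds because the deviations in question lie in $\Ab_0^n\mathbf A=\{\hat0\}$, and (T3) follows from Corollary \ref{cor:super}(2). The absorbing polynomial $(x(yz))\ld((xy)z)$ vanishes if $n\leq3$, and $(yx)\ld(xy)$ vanishes if $n=2$.

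$(3)\Rightarrow(1)$: Let $\mathbf L$ be the $n$-type loop. The subloop $R_\emptyset$ contains the constants and the projections, and it is closed under $F$ by (T1) and Lemma \ref{lem:closure}. Hence $R_\emptyset=P$.

Each $R_S$ is normal in $P$. To see this, let $\tau$ be one of the terms in \eqref{eq:inner}. It equals $0$ when $x=0$, and it equals $x$ when one of its parameters is $0$. So $\tau=x\cdot g$, where $g=x\ld\tau$ is absorbing of arity $2$ or $3$. If this arity is at least $n$, then $g=\hat0$ by the associativity or commutativity required in (3). Otherwise Lemma \ref{lem:closure} shows that $g$ takes values in $R_S$ when $x\in R_S$ and the parameters are in $P$. In either case $\tau$ maps $R_S$ into itself.

Now let $w\in\Ab_0^n\mathbf L$, and suppose that $w\in R_S$ and $i\in[n]\setminus S$. Let $\pi:P\to P/R_{S\cup\{i\}}$ be the quotient map. A generator of $R_S$ is a $T$-monomial with $S\subseteq T\neq[n]$. If $i\notin T$, it is fixed by the endomorphism $\varepsilon_i$ of $P$. If $i\in T$, it lies in the kernels of both $\varepsilon_i$ and $\pi$. So the homomorphisms $\pi$ and $\pi\varepsilon_i$ agree on $R_S$. As $\varepsilon_iw=\hat0$, we get $w\in R_{S\cup\{i\}}$. Starting from $w\in P=R_\emptyset$, we reach $w\in R_{[n]}=\{\hat0\}$ in $n$ steps. By Corollary \ref{cor:super}(1), $\gamma_n=0_A$.
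\end{proof}

\subsection{The Cases $n=2$ and $n=3$}

For $n=2$, condition (3) describes an abelian group expanded by endomorphisms, so we recover the affine structure of abelian Mal'cev algebras. For $n=3$, it describes the expanded groups of \cite{mudrinski}. When $n\geq4$, the associator has arity less than $n$ and is controlled by Lemma \ref{lem:closure}. When $n\leq 3$ it is not, and the following example shows that associativity cannot be omitted from (3). The example plays no part in the proof above.

\begin{example}\label{ex:cml}
Let $\mathbf L$ be the classical commutative loop on $\mathbb F_3^3\times\mathbb F_3$ with multiplication
\[
(\tup x,s)(\tup y,t)=\big(\tup x+\tup y,\ s+t+(x_1-y_1)(x_2y_3-x_3y_2)\big).
\]
Write $\bar a\in\mathbb F_3^3$ for the first component of $a\in L$. The subloop $Z=\{\tup 0\}\times\mathbb F_3$ is central. The power maps are $(\tup x,s)^\lambda=(\lambda\tup x,\lambda s)$ for $\lambda\in\mathbb F_3$, and they are endomorphisms. Expanding the products gives
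\[
(ab)c=(a(bc))\cdot(\tup 0,\det(\bar a,\bar b,\bar c)).
\]
So $\Ab_0^3\mathbf L\neq\{\hat0\}$, and $\mathbf L$ is neither $2$- nor $3$-supernilpotent. We show that adjoining the polynomials listed in (T1) nevertheless makes it $n$-type for both $n=2$ and $n=3$.

Let $H$ consist of the maps $(a,b)\mapsto(\tup 0,q(\bar a,\bar b))$ where $q$ is the sum of a constant, a linear form in $\bar a$, a linear form in $\bar b$, and a bilinear form. This is a central subloop of the loop of all maps $L^2\to L$. The first component of a binary polynomial has the form $\bar c+\lambda\bar a+\mu\bar b$. Since $\det$ is alternating, the associator of any three binary polynomials lies in $H$. Modulo $H$ the binary polynomials therefore form an abelian group, and each of them can be written as
\[
p(a,b)=c\cdot a^\lambda\cdot b^\mu\cdot h(a,b),\qquad c\in L,\quad h\in H.
\]
If $p$ is absorbing, its first component shows that $c\in Z$ and $\lambda=\mu=0$. Then $p\in H$, and absorption leaves only the bilinear form. This gives (T2) for $n=3$. Similarly, a unary polynomial fixing $0$ has the form $a^\lambda\cdot(\tup 0,\ell(\bar a))$ with $\ell$ linear, and so is an endomorphism. This gives (T2) for $n=2$.

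Condition (T3) is vacuous for $n=2$, and for $n=3$ it reads $[1,\gamma_2]=0_L$. We use Lemma \ref{lem:class}. Since $\mathbf L/Z$ is an abelian group, $0/\gamma_2\subseteq Z$. Since $Z$ is central, each polynomial $g$ satisfies $g(\tup a,\tup z)=g(\tup a,\tup 0)\cdot\prod_iz_i^{\lambda_i}$ for all tuples $\tup z$ from $Z$, with exponents depending only on $g$. If $g$ absorbs in these two blocks, then $g(\tup a,\tup 0)=0=g(\tup 0,\tup z)$, and hence $g(\tup a,\tup z)=0$. Thus $[1,\gamma_2]=0_L$.
\end{example}

\begin{thebibliography}{99}

\bibitem{supernil}
E.~Aichinger and N.~Mudrinski, \emph{Some applications of higher commutators in Mal'cev algebras}, Algebra Universalis \textbf{63} (2010), 367--403.

\bibitem{bentzmayr}
W.~Bentz and P.~Mayr, \emph{Supernilpotence prevents dualizability}, J. Aust. Math. Soc. \textbf{96} (2014), 1--24.

\bibitem{bruck}
R.~H.~Bruck, \emph{A Survey of Binary Systems}, Springer, 1958.

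\bibitem{bulatov}
A.~Bulatov, \emph{On the number of finite Mal'tsev algebras}, Contributions to General Algebra \textbf{13} (2001), 41--54.

\bibitem{commod}
R.~Freese and R.~McKenzie, \emph{Commutator Theory for Congruence Modular Varieties}, London Math. Soc. Lecture Note Series 125, Cambridge University Press, 1987.

\bibitem{herrmann}
C.~Herrmann, \emph{Affine algebras in congruence modular varieties}, Acta Sci. Math. (Szeged) \textbf{41} (1979), 119--125.

\bibitem{kompatscher}
M.~Kompatscher, \emph{The equation solvability problem over supernilpotent algebras with Mal'cev term}, arXiv:1710.03083.

\bibitem{mostovoy}
J.~Mostovoy, \emph{On the notion of lower central series for loops}, arXiv:math/0410515.

\bibitem{mudrinski}
N.~Mudrinski, \emph{2-supernilpotent Mal'cev algebras}, Monatsh. Math. \textbf{172} (2013), 161--166.

\bibitem{neumann}
H.~Neumann, \emph{Varieties of Groups}, Springer, 1967.

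\bibitem{ss}
\v{Z}.~Semani\v{s}inov\'a and D.~Stanovsk\'y, \emph{Three concepts of nilpotence in loops}, Results Math. \textbf{78} (2023), article 119.

\bibitem{sv}
D.~Stanovsk\'y and P.~Vojt\v{e}chovsk\'y, \emph{Supernilpotent groups and $3$-supernilpotent loops}, arXiv:2209.08128.

\bibitem{wires}
A.~Wires, \emph{On supernilpotent algebras}, arXiv:1701.08949, version dated September 25, 2017.

\end{thebibliography}

\end{document}
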